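\documentclass[12pt]{amsproc}
\usepackage{amssymb,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathscr{E}}
\newcommand{\Lab}{\mathscr{L}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\hB}{\widehat{\mathscr{B}}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ls}{(\E,\Lab,\B)}
\newcommand{\X}{\mathsf{X}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Gt}{\mathcal{G}_{tight}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Groupoid models for arbitrary labelled spaces}
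\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the C*-algebra of any labelled space, which need be neither normal nor weakly left-resolving, is the C*-algebra of an explicit Renault-Deaconu groupoid. For weakly left-resolving spaces, where the inverse semigroup of Boava, de Castro and Mortari is defined, we compute the tight groupoid and give necessary and sufficient conditions for it to model the C*-algebra. We then replace the monoid of words by an arbitrary submonoid of a group, and prove the corresponding theorem for Sehnem's covariance algebra.
\end{abstract}

\maketitle

\section{Introduction}

Bates and Pask attached C*-algebras to labelled spaces in \cite{BP}, bringing graph algebras, ultragraph algebras and algebras of shift spaces into one framework. A labelled space is a labelled graph with a lattice $\B$ of sets of vertices. It is now customary to ask that relative ranges preserve intersections (the space is \emph{weakly left-resolving}) and that $\B$ be closed under differences (the space is \emph{normal}). Normality was not part of the original theory. It was adopted once it became clear that the gauge-invariant uniqueness theorem of \cite{BP} can fail without it \cite{BPW}. In the appendix of \cite{BCP}, Bates, Carlsen and Pask treat non-normal spaces by changing the definition of the algebra.

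Boava, de Castro and Mortari associated an inverse semigroup $S$ with every weakly left-resolving labelled space \cite{BCM1}. The main theorem of \cite{BCM3} states that, if the space is also normal, then $C^*\ls\cong C^*(\Gt)$, where $\Gt$ is Exel's tight groupoid \cite{Exel} of $S$. A related result for Boolean dynamical systems is due to Carlsen, Ortega and Pardo \cite{COP}, and de Castro and Kang \cite{dCK} extended both to generalized Boolean dynamical systems. Relative versions of these systems are studied in \cite{CK,Zhang}, and Meyer \cite{Meyer} constructs groupoid models for relative Cuntz-Pimsner algebras of groupoid correspondences. For a weakly left-resolving space that is not normal, some groupoid model can be extracted from these works by passing to the Boolean algebra generated by $\B$. They do not tell us whether that model is the tight groupoid of $S$.

Our first aim is to remove both hypotheses from the theorem of \cite{BCM3}. For every labelled space we construct a Renault-Deaconu groupoid $\Gamma$ with $C^*\ls\cong C^*(\Gamma)$ (Theorem \ref{thm:model}). It is always the tight groupoid of a left-resolving normal labelled space (Corollary \ref{cor:normalize}), but it need not be the tight groupoid of the space we started with. Indeed, there is a left-resolving example with two vertices in which $C^*\ls\cong\mathcal{O}_2\oplus C(\mathbb{T})$ and $C^*(\Gt)\cong\mathcal{O}_2$.

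Our second aim is therefore to find the exact range of validity of $C^*\ls\cong C^*(\Gt)$. We determine the tight filters of every weakly left-resolving space, which was done in \cite{BCM1} for normal ones. We then give two combinatorial conditions that together are necessary and sufficient for the canonical map to be an isomorphism (Theorem \ref{thm:criterion}). They also characterize the spaces that satisfy the uniqueness theorem in its original form. For the modified algebra of \cite{BCP} the answer is a single separation property (Theorem \ref{thm:CP}): whenever $A\not\subseteq B$ in $\B$, some difference $r(A,\alpha)\setminus r(B,\alpha)$ must contain a non-empty member of $\B$.

The last statement does not depend on the monoid of words being free. We prove it for every submonoid $P$ of a group, with Sehnem's covariance algebra \cite{Sehnem} as the C*-algebra (Theorem \ref{thm:monoid}). In particular, in the normal case the covariance algebra is always the full C*-algebra of the tight groupoid. Groupoid models over non-free monoids were known for compactly aligned topological higher-rank graphs \cite{Yeend} and for proper product systems over Ore monoids \cite{AM}, and Laca and Sehnem \cite{LS} treated an arbitrary $P$ with one-dimensional coefficients. We assume no alignment, Ore, amenability, injectivity or countability condition.

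Our unit space is modelled on the complete families of filters of \cite{BCM1} and the boundary paths of \cite{dCK}, with ultrafilters replaced by certain prime filters. The principle that relations in the diagonal cut out a closed invariant set is that of Exel, Laca and Quigg \cite{ELQ}. After the preliminaries, we build the groupoid and identify its C*-algebra. We then compare it with the tight groupoid, and finish with general monoids.

\section{Preliminaries}

\subsection{Labelled spaces}

A \emph{labelled graph} is a directed graph $\E=(\E^0,\E^1,r,s)$ with a surjection $\Lab:\E^1\to\A$. These sets may be empty or uncountable. We write $\A^*$ for the monoid of finite words, $\omega$ for the empty word, $\mathbb{F}$ for the free group on $\A$, and $\alpha_{i,j}=\alpha_i\cdots\alpha_j$, which is $\omega$ if $j<i$. Two words are \emph{comparable} if one is a beginning of the other.

For $A\subseteq\E^0$ and $\alpha\neq\omega$, let $r(A,\alpha)$ be the set of endpoints of the paths with label $\alpha$ that start in $A$. Put $r(A,\omega)=A$, $r(\alpha)=r(\E^0,\alpha)$ and $\Lab(A\E^1)=\{a\in\A\mid r(A,a)\neq\emptyset\}$. The map $r(\cdot,\alpha)$ preserves unions, and $r(r(A,\alpha),\beta)=r(A,\alpha\beta)$.

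By a \emph{lattice of sets} we mean a family that contains $\emptyset$ and is closed under $\cup$ and $\cap$. A \emph{labelled space} $\ls$ is a labelled graph with a lattice $\B$ of subsets of $\E^0$ that contains $r(\alpha)$ and $r(A,\alpha)$ for all $\alpha\neq\omega$ and $A\in\B$. It is \emph{normal} if $\B$ is closed under differences, and \emph{weakly left-resolving} if $r(A\cap B,\alpha)=r(A,\alpha)\cap r(B,\alpha)$ for all $A,B\in\B$ and $\alpha\in\A^*$. The latter holds if the graph is \emph{left-resolving}, that is, if distinct edges with the same range have distinct labels. Put $\B_\alpha=\{A\in\B\mid A\subseteq r(\alpha)\}$.

A \emph{sink set} is a non-empty $C\in\B$ with $\Lab(C\E^1)=\emptyset$. A set $R\in\B$ is \emph{regular} if $\Lab(R\E^1)$ is finite and $R$ contains no sink set. Finite unions of regular sets are regular, and so are members of $\B$ contained in a regular set.

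A \emph{prime filter} is a family $x\subseteq\B\setminus\{\emptyset\}$ whose indicator function $\B\to\{0,1\}$ preserves $\cup$ and $\cap$. We allow $x$ to be empty. Each vertex $v$ gives a prime filter $x_v=\{A\in\B\mid v\in A\}$.

\subsection{The C*-algebras of a labelled space}\label{sub:algebras}

Consider projections $p_A$, $A\in\B$, and partial isometries $s_a$, $a\in\A$, such that
\begin{enumerate}[(i)]
\item $p_\emptyset=0$, $p_{A\cap B}=p_Ap_B$ and $p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
\item $p_As_a=s_ap_{r(A,a)}$;
\item $s_a^*s_a=p_{r(a)}$, and $s_a^*s_b=0$ for $a\neq b$.
\end{enumerate}
A \emph{triple} is $\rho=(A,B,F)$ with $A,B\in\B$ and $F\subseteq\A$ finite. It determines the projection
\[q(\rho)=(p_A-p_{A\cap B})\Big(1-\sum_{a\in F}s_as_a^*\Big).\]
For a set $\R$ of triples, $C^*_\R$ is the universal C*-algebra for (i)--(iii) and the relations $q(\rho)=0$, $\rho\in\R$. It carries the gauge action of $\mathbb{T}$, which fixes each $p_A$ and scales each $s_a$. Two choices of $\R$ matter most.

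The first is $\R_{reg}=\{(R,\emptyset,\Lab(R\E^1))\mid R\text{ regular}\}$. Its relations read $p_R=\sum_a s_ap_{r(R,a)}s_a^*$, so they are those of \cite{BCM3}. For an arbitrary labelled space we set $C^*\ls=C^*_{\R_{reg}}$.

The second concerns weakly left-resolving spaces. Let $\mathfrak{A}\subseteq\ell^\infty(\E^0)$ be the C*-algebra generated by the functions $1_A$, $A\in\B$. The modified algebra of \cite{BCP} is the Cuntz-Pimsner algebra $\mathcal{O}\ls$, in the sense of \cite{Katsura}, of the correspondence $\bigoplus_a1_{r(a)}\mathfrak{A}$, where $1_A$ acts on the $a$-th summand as multiplication by $1_{r(A,a)}$. Representations of this correspondence are the families satisfying (i)--(iii). Let $\R_{CP}$ be the set of triples $(A,B,F)$ such that
\begin{itemize}
\item $r(A,a)\subseteq r(B,a)$ for all $a\notin F$;
\item $A\setminus B$ contains no non-empty set $A'\setminus B'$ with $A',B'\in\B$ and $r(A',a)\subseteq r(B',a)$ for all $a\in\A$.
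\end{itemize}
The first condition makes $1_{A\setminus B}$ act compactly, and the second makes it orthogonal to the kernel of the left action. Every ideal of $\mathfrak{A}$ is the closed span of the functions $1_{A\setminus B}$ that it contains. Hence, as in \cite[Section 3]{BCP}, we have $\mathcal{O}\ls=C^*_{\R_{CP}}$. The algebra $\mathfrak{A}$ embeds in $\mathcal{O}\ls$ by \cite[Proposition 4.11]{Katsura}.

Return to an arbitrary labelled space, and put $s_\alpha=s_{\alpha_1}\cdots s_{\alpha_n}$ and $s_\omega=1$. By induction, $p_As_\alpha=s_\alpha p_{r(A,\alpha)}$, $s_\alpha^*s_\alpha=p_{r(\alpha)}$ for $\alpha\neq\omega$, and $s_\alpha^*s_\beta=0$ if $\alpha$ and $\beta$ are not comparable. It follows that $s_\alpha p_A=s_\alpha p_{A\cap r(\alpha)}$ and
\begin{gather}
(s_\alpha p_As_\beta^*)(s_{\beta\gamma}p_Bs_\delta^*)=s_{\alpha\gamma}\,p_{r(A,\gamma)\cap r(\beta\gamma)\cap B}\,s_\delta^*,\label{eq:product}\\
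p_{r(A\cap B,\alpha)}=s_\alpha^*p_Ap_Bs_\alpha=p_{r(A,\alpha)\cap r(B,\alpha)}.\label{eq:collapse}
\end{gather}
So the elements $s_\alpha p_As_\beta^*$ span a dense $*$-subalgebra of $C^*_\R$.

We shall also use the gauge-invariant uniqueness theorem \cite[Corollary 3.10]{BCP} (see \cite{CK} for uncountable alphabets): \emph{for a weakly left-resolving normal space, every non-zero gauge-invariant ideal of $C^*\ls$ contains some $p_A$ with $A\neq\emptyset$.} Ideals are always closed and two-sided.

\subsection{Tight groupoids}\label{sub:tight}

Let $S$ be an inverse semigroup with zero, with idempotents $E(S)$. The filters in $E(S)$ are topologized as a subset of $\{0,1\}^{E(S)}$, and the \emph{tight spectrum} $\T$ is the closure of the set of ultrafilters among the filters. Each non-zero idempotent lies in an ultrafilter. If $\xi$ is an ultrafilter and $f\notin\xi$, then $ef=0$ for some $e\in\xi$ \cite[Lemma 12.3]{Exel}. Hence the sets $\{\eta\mid e\in\eta\}$, $e\in\xi$, form a neighbourhood base at an ultrafilter $\xi$.

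An element $s$ sends a filter $\xi\ni s^*s$ to $\{e\mid s^*es\in\xi\}$, and this action preserves $\T$. The groupoid $\Gt=\Gt(S)$ consists of the germs $[s,\xi]$ with $s^*s\in\xi\in\T$, where $[s,\xi]=[t,\xi]$ if $se=te$ for some $e\in\xi$. The germs of $s$ form a compact open bisection, whose characteristic function we denote by $[s]$. We have $[s][t]=[st]$ and $[s]^*=[s^*]$.

For a weakly left-resolving labelled space, the inverse semigroup $S$ of \cite{BCM1} consists of $0$ and the symbols $(\alpha,A,\beta)$ with $\emptyset\neq A\in\B_\alpha\cap\B_\beta$. They multiply by the same rules as the elements $s_\alpha p_As_\beta^*$, a symbol with empty middle entry being read as $0$.

\subsection{Ample groupoids}

Let $\Gamma$ be a Hausdorff \'etale groupoid with totally disconnected, locally compact unit space. We write $C^*(\Gamma)$ for the enveloping C*-algebra of $C_c(\Gamma)$, and $A(\Gamma)$ for the dense subalgebra of locally constant functions.

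Every $*$-homomorphism from $A(\Gamma)$ to a C*-algebra extends to $C^*(\Gamma)$; see \cite{CZ}. No countability is needed here. If $f\in A(\Gamma)$ is supported in a bisection, then $f^**f$ is a linear combination of orthogonal projections, so the image of $f$ has norm at most $\|f\|_\infty$. The homomorphism therefore extends to the continuous functions on each compact open bisection, and so to $C_c(\Gamma)$.

\begin{lemma}\label{lem:recognition}
Let $c:\Gamma\to G$ be a continuous cocycle into a discrete group with $c^{-1}(1)=\Gamma^{(0)}$, and let $\pi:\mathfrak{C}\to C^*(\Gamma)$ be a $*$-homomorphism. Suppose that $\mathfrak{C}$ is the closed span of subsets $T_g$, $g\in G$, with $T_gT_h\subseteq T_{gh}$ and $T_g^*=T_{g^{-1}}$. Suppose that $\pi(t)=1_{U_t}$ for each $t\in T_g$, where $U_t\subseteq c^{-1}(g)$ is a compact open bisection, that the sets $U_t$ cover $\Gamma$, and that those with $t\in T_1$ separate the points of $\Gamma^{(0)}$. Then $\pi$ is surjective. If $\pi$ is injective on $\spn T_1$, then it is an isomorphism.
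\end{lemma}

\begin{proof}
The sets $U_t$, $t\in T_1$, cover $\Gamma^{(0)}$ and separate its points, so they generate the ring of compact open subsets of $\Gamma^{(0)}$. A compact open subset of $\Gamma$ is a finite disjoint union of compact open sets $K$, each inside some $U_t$, and then $1_K=1_{U_t}*1_{K^{-1}K}$. So $\pi$ maps the $*$-algebra $\mathfrak{C}_0=\sum_g\spn T_g$ onto $A(\Gamma)$, and is surjective.

Assume that $\pi$ is injective on $\spn T_1$, and let $\pi(\sum_gb_g)=0$ with $b_g\in\spn T_g$. The functions $\pi(b_g)$ have disjoint supports, so all of them vanish. As $b_g^*b_g\in\spn T_1$, we get $b_g=0$. Thus $\pi:\mathfrak{C}_0\to A(\Gamma)$ is bijective, and its inverse extends to an inverse of $\pi$ on $C^*(\Gamma)$.
\end{proof}

\section{The groupoid of an arbitrary labelled space}

In this section and the next, $\ls$ is any labelled space. Equation \eqref{eq:collapse} shows which prime filters the C*-algebra can detect.

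\begin{definition}
A prime filter $x$ is \emph{coherent} if $r(A,\gamma)\cap r(B,\gamma)\in x$ implies $r(A\cap B,\gamma)\in x$, for all $A,B\in\B$ and $\gamma\in\A^*$. We put $f_\alpha(x)=\{A\in\B\mid r(A,\alpha)\in x\}$.
\end{definition}

In a weakly left-resolving space all prime filters are coherent. If $\B$ is the power set of $\E^0$, then $x_v$ is coherent exactly when any two equally labelled paths ending at $v$ have the same source.

\begin{lemma}\label{lem:coherent}
If $x$ is a coherent prime filter, then so is $f_\alpha(x)$. Moreover $f_{\alpha\beta}=f_\alpha\circ f_\beta$.
\end{lemma}

\begin{proof}
Since $r(\cdot,\alpha)$ preserves unions and $x$ is coherent, $f_\alpha(x)$ is a prime filter. Suppose that $r(A,\gamma)\cap r(B,\gamma)\in f_\alpha(x)$. Then $x$ contains both $r(A,\gamma\alpha)$ and $r(B,\gamma\alpha)$, hence also $r(A\cap B,\gamma\alpha)$. This says that $r(A\cap B,\gamma)\in f_\alpha(x)$. The last assertion is immediate.
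\end{proof}

\begin{definition}
A \emph{filter path} $\xi$ consists of a finite or infinite word $\mu$ and coherent prime filters $\xi_n$, for the integers $0\leq n\leq|\mu|$, such that
\[r(\mu_n)\in\xi_n\quad\text{and}\quad\xi_{n-1}=f_{\mu_n}(\xi_n)\qquad(n\geq1).\]
If $\mu=\omega$ we require $\xi_0\neq\emptyset$. The set of filter paths is denoted by $\Omega$. For $\alpha\in\A^*$ and $A\in\B$, let $Z(\alpha,A)$ be the set of $\xi\in\Omega$ whose word begins with $\alpha$ and for which $A\in\xi_{|\alpha|}$.
\end{definition}

By induction $r(\mu_{1,n})\in\xi_n$ for $n\geq1$. We identify $\xi$ with the function $(\alpha,A)\mapsto1_{Z(\alpha,A)}(\xi)$, which determines it, and give $\Omega$ the topology of $\{0,1\}^{\A^*\times\B}$.

\begin{lemma}\label{lem:closed}
A non-zero function $\chi:\A^*\times\B\to\{0,1\}$ belongs to $\Omega$ if and only if
\begin{enumerate}[(a)]
\item each $\chi(\alpha,\cdot)$ is the indicator function of a coherent prime filter;
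\item $\chi(\alpha,A)=\chi(\alpha,A\cap r(\alpha))$;
\item $\chi(\alpha,A)\chi(\alpha\gamma,B)=\chi(\alpha\gamma,r(A,\gamma)\cap B)$, and $\chi(\alpha,A)\chi(\beta,B)=0$ if $\alpha$ and $\beta$ are not comparable.
\end{enumerate}
Consequently $\Omega\cup\{0\}$ is compact, $\Omega$ is locally compact and totally disconnected, and each $Z(\alpha,A)$ is compact and open.
\end{lemma}

\begin{proof}
Filter paths clearly satisfy (a)--(c). Conversely, by (c) the non-empty words $\alpha$ with $\chi(\alpha,r(\alpha))=1$ are the non-empty finite beginnings of a single word $\mu$. By (a) and (b), $\chi(\alpha,\cdot)=0$ unless $\alpha$ is a beginning of $\mu$. Put $\xi_n=\{A\mid\chi(\mu_{1,n},A)=1\}$. For $n\geq1$ this filter contains $r(\mu_{1,n})$, hence $r(\mu_n)$. Applying (c) with $\gamma=\mu_n$ and $B=r(\mu_{1,n})$ gives $\xi_{n-1}=f_{\mu_n}(\xi_n)$. If $\mu=\omega$, then $\xi_0\neq\emptyset$ because $\chi\neq0$. Finally, (a)--(c) are closed conditions, and the zero function satisfies them.
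\end{proof}

If the word of $\xi$ is not empty, the \emph{shift} $\sigma(\xi)$ is obtained by deleting the first letter and the filter $\xi_0$. In the other direction, let $\alpha\neq\omega$ and $r(\alpha)\in\zeta_0$. By Lemma \ref{lem:coherent}, there is a unique filter path $\alpha\zeta$ whose word begins with $\alpha$ and for which $\sigma^{|\alpha|}(\alpha\zeta)=\zeta$. Its filters are $f_{\alpha_{n+1,|\alpha|}}(\zeta_0)$ for $n\leq|\alpha|$, followed by those of $\zeta$. We put $\omega\zeta=\zeta$.

The shift maps the compact set $Z(a,r(a))$ bijectively onto $Z(\omega,r(a))$. On this set, $\sigma(\xi)\in Z(\alpha,A)$ if and only if $\xi\in Z(a\alpha,A)$. Hence $\sigma$ is a local homeomorphism, defined on the open set $\bigsqcup_aZ(a,r(a))$.

With a triple $\rho=(A,B,F)$ we associate the compact open set
\[Z(\rho)=Z(\omega,A)\setminus\Big(Z(\omega,B)\cup\bigcup_{a\in F}Z(a,r(a))\Big).\]

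\begin{lemma}\label{lem:basis}
The sets $\alpha Z(A,B,F)$ with $A\in\B_\alpha$ form a basis for the topology of $\Omega$.
\end{lemma}

\begin{proof}
These sets are open. Fix $\xi\in\Omega$, with word $\mu$, and finitely many coordinates $(\beta_i,B_i)$. Let $\alpha=\mu$ if $\mu$ is finite; otherwise let $\alpha$ be a non-empty beginning of $\mu$ longer than every $\beta_i$. Consider the sets $r(B_i,\gamma_i)$ for those $i$ with $\alpha=\beta_i\gamma_i$. Let $A$ be the intersection of a member of $\xi_{|\alpha|}\cap\B_\alpha$ with those of these sets that belong to $\xi_{|\alpha|}$. Let $B$ be the union of the others. Let $F$ consist of the letters $a$ such that some $\beta_i$ begins with $\alpha a$. Then $\alpha Z(A,B,F)$ contains $\xi$, and each of the given coordinates is constant on it.
\end{proof}

Call $\alpha\zeta$ and $\beta\zeta$ \emph{tail equivalent}, and call a set \emph{invariant} if it is a union of equivalence classes. For a set $\R$ of triples, let $\X_\R$ be the set of filter paths that are not tail equivalent to any point of $\bigcup_{\rho\in\R}Z(\rho)$. It is closed and invariant. We define
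\[\Gamma_\R=\{(\alpha\zeta,|\alpha|-|\beta|,\beta\zeta)\mid\zeta\in\X_\R,\ \alpha\zeta\text{ and }\beta\zeta\text{ are defined}\}.\]
This is the Renault-Deaconu groupoid \cite{Renault} of the shift on $\X_\R$. It is Hausdorff and \'etale, and a basis is obtained by fixing $\alpha,\beta$ and letting $\zeta$ vary in an open set.

Two descriptions of the same arrow differ by appending a common word to $\alpha$ and $\beta$. So $c(\alpha\zeta,|\alpha|-|\beta|,\beta\zeta)=\alpha\beta^{-1}$ defines a continuous cocycle $\Gamma_\R\to\mathbb{F}$, and $c^{-1}(1)$ is the unit space.

\begin{remark}\label{rem:X}
We write $\X$ and $\Gamma$ when $\R=\R_{reg}$. For $R$ regular, $Z(R,\emptyset,\Lab(R\E^1))$ consists of the filter paths with empty word and $R\in\xi_0$. Therefore $\X$ consists of all infinite filter paths, together with the finite ones whose last filter contains no regular set.
\end{remark}

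\section{The C*-algebra of the groupoid}

For $A\in\B_\alpha\cap\B_\beta$, consider the compact open bisection
\[Z(\alpha,A,\beta)=\{(\alpha\zeta,|\alpha|-|\beta|,\beta\zeta)\mid\zeta\in\X_\R,\ A\in\zeta_0\}.\]

\begin{lemma}\label{lem:pi}
There is a $*$-homomorphism $\pi_\R:C^*_\R\to C^*(\Gamma_\R)$ with $\pi_\R(s_\alpha p_As_\beta^*)=1_{Z(\alpha,A,\beta)}$ for all $A\in\B_\alpha\cap\B_\beta$. The sets $Z(\alpha,A,\beta)$ cover $\Gamma_\R$.
\end{lemma}

\begin{proof}
Put $P_A=1_{Z(\omega,A,\omega)}$ and $S_a=1_{Z(a,r(a),\omega)}$. Relation (i) holds because each $\zeta_0$ is a prime filter. Relation (ii) holds because $A\in(a\zeta)_0$ if and only if $r(A,a)\in\zeta_0$. Relation (iii) holds because the bisections $Z(a,r(a),\omega)$ have sources $Z(\omega,r(a))\cap\X_\R$ and disjoint ranges. The projection $q(\rho)$ formed from this family is the characteristic function of $Z(\rho)\cap\X_\R$, which is empty for $\rho\in\R$. This gives $\pi_\R$, and the formula follows by multiplying bisections.

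An arrow $(\alpha\zeta,|\alpha|-|\beta|,\beta\zeta)$ lies in some $Z(\alpha,A,\beta)$ as soon as $\zeta_0\neq\emptyset$. If $\zeta_0=\emptyset$, then $\alpha=\beta=\omega$ and the word of $\zeta$ has a first letter $a$, so the arrow lies in $Z(a,r(a),a)$.
\end{proof}

\begin{theorem}\label{thm:model}
For every labelled space and every set $\R$ of triples, $\pi_\R$ is an isomorphism. In particular, $C^*\ls\cong C^*(\Gamma)$ for every labelled space.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:recognition} with $T_g=\{0\}\cup\{s_\alpha p_As_\beta^*\mid\alpha\beta^{-1}=g\}$, $g\in\mathbb{F}$. Its hypotheses hold by \eqref{eq:product} and Lemma \ref{lem:pi}. So it suffices to prove that $\pi_\R$ is injective on the commutative C*-algebra $\mathcal{D}$ spanned by the projections $s_\alpha p_As_\alpha^*$. We show that each character $\phi$ of $\mathcal{D}$ is $\pi_\R$ followed by evaluation at a point of $\X_\R$.

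Put $\chi(\alpha,A)=\phi(s_\alpha p_As_\alpha^*)$. This non-zero function satisfies (a) of Lemma \ref{lem:closed} by relation (i) and \eqref{eq:collapse}. It satisfies (b) and (c) by \eqref{eq:product} and the identities preceding it. So $\chi$ is a filter path $\xi$. This settles the case $\R=\emptyset$, where $\X_\R=\Omega$.

For general $\R$, suppose that $\xi=\beta\zeta$ and $\alpha\zeta\in Z(\rho)$ with $\rho\in\R$. In $C^*_\emptyset\cong C^*(\Gamma_\emptyset)$, the element $s_\beta s_\alpha^*q(\rho)s_\alpha s_\beta^*$ is a function in $C_0(\Omega)$ with value $1$ at $\xi$. Its image in $\mathcal{D}$ is zero. This is impossible, because $\phi$ pulls back to evaluation at $\xi$ on $C_0(\Omega)$. Hence $\xi\in\X_\R$.
\end{proof}

From now on we identify $C^*_\R$ with $C^*(\Gamma_\R)$. We next show that the groupoids $\Gamma_\R$ already arise from the best behaved labelled spaces. The construction is the familiar use of a Stone space as a vertex set; compare \cite[Section 8]{Zhang}.

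\begin{proposition}\label{prop:realize}
Let $Y$ be a totally disconnected, locally compact Hausdorff space, let $U=\bigsqcup_aU_a$ be a disjoint union of non-empty compact open subsets, and let $\tau:U\to Y$ be a local homeomorphism that is injective on each $U_a$. Then there is a left-resolving normal labelled space whose lattice consists of the compact open sets $K\subseteq Y$, and a homeomorphism $\X\to Y$ that conjugates $\sigma$ to $\tau$ and maps each $Z(\omega,K)\cap\X$ onto $K$.
\end{proposition}

\begin{proof}
Take $Y$ as the vertex set, with one edge from $y$ to $\tau(y)$, labelled $a$, for each $y\in U_a$. This graph is left-resolving. Since $r(K,a)=\tau(K\cap U_a)$ and $r(a)=\tau(U_a)$, the compact open sets make it a normal labelled space. A compact open subset of $U$ is regular. Conversely, if $K$ is regular, then $K\setminus U$ is compact open and consists of sinks, so $K\subseteq U$.

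The non-empty prime filters are the $x_y$, $y\in Y$. So a filter path is a finite or infinite sequence $y_0,\tau(y_0),\tau^2(y_0),\ldots$. By Remark \ref{rem:X}, it lies in $\X$ exactly when it is infinite or ends outside $U$. Hence $\xi\mapsto y_0$ is a bijection $\X\to Y$ that conjugates $\sigma$ to $\tau$. The preimage of $K$ is the compact open set $Z(\omega,K)\cap\X$. The bijection is thus continuous and proper, and so it is a homeomorphism.
\end{proof}

The proposition applies to the shift on any $\X_\R$, taking for the $U_a$ the non-empty sets $Z(a,r(a))\cap\X_\R$.

\begin{corollary}\label{cor:ideals}
Every non-zero gauge-invariant ideal of $C^*_\R$ contains $1_K$ for some non-empty compact open $K\subseteq\X_\R$. Every gauge-invariant ideal of $C^*_\R$ is generated by the projections $q(\rho)$ that it contains.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:realize} and Theorem \ref{thm:model}, $C^*_\R$ is the C*-algebra of a left-resolving normal labelled space, with the same gauge action and with $p_K=1_K$. The first claim is the uniqueness theorem for that space.

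Given a gauge-invariant ideal $I$, let $\R'=\{\rho\mid q(\rho)\in I\}$. Then $C^*_{\R'}$ is the quotient of $C^*_\R$ by an ideal contained in $I$. Suppose that the image of $I$ in $C^*_{\R'}$ is non-zero. By the first claim and Lemma \ref{lem:basis}, it contains a non-zero element $s_\alpha q(\rho)s_\alpha^*$ with $\rho=(A,B,F)$ and $A\in\B_\alpha$. It then contains $q(\rho)\neq0$. This forces $\rho\in\R'$, a contradiction.
\end{proof}

\section{Comparison with the tight groupoid}

In this section $\ls$ is weakly left-resolving, so that $S$, $\T$ and $\Gt$ are defined. A \emph{cylinder} is a set $Z(\alpha,C)$ with $\emptyset\neq C\in\B_\alpha$. All prime filters are now coherent. So for $v\in r(\alpha)$ with $x_v\neq\emptyset$ there is a filter path $\alpha x_v$ with word $\alpha$ and last filter $x_v$. In particular, cylinders are non-empty.

By Lemma \ref{lem:closed}, the map $\xi\mapsto\{(\alpha,A,\alpha)\in E(S)\mid\xi\in Z(\alpha,A)\}$ identifies $\Omega$ with a closed subspace of the space of filters in $E(S)$.

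\begin{lemma}\label{lem:TinOmega}
The tight spectrum $\T$ is a closed invariant subset of $\Omega$. An open subset of $\Omega$ meets $\T$ if and only if it contains a cylinder. The groupoid $\Gt$ is isomorphic to the reduction of $\Gamma_\emptyset$ to $\T$, the germs of $(\alpha,A,\beta)$ corresponding to the arrows in $Z(\alpha,A,\beta)$.
\end{lemma}

\begin{proof}
The basic neighbourhoods of an ultrafilter, described in Subsection \ref{sub:tight}, intersect $\Omega$ in cylinders. Since cylinders are non-empty and $\Omega$ is closed, $\Omega$ contains all ultrafilters, and hence $\T$. An open set that meets $\T$ contains an ultrafilter, and so a cylinder. Conversely, every cylinder contains an ultrafilter.

For $s=(\alpha,A,\beta)$ let $Z_s=Z(\alpha,A,\beta)\subseteq\Gamma_\emptyset$. By Lemma \ref{lem:pi}, $Z_sZ_t=Z_{st}$ and $Z_s^{-1}=Z_{s^*}$. So $Z_{s^*es}=Z_s^{-1}Z_eZ_s$ for $e\in E(S)$, which says that $s$ acts on $Z(\beta,A)$ by $\beta\zeta\mapsto\alpha\zeta$. As the $Z_s$ cover $\Gamma_\emptyset$, the set $\T$ is invariant.

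Suppose that $s=(\alpha,A,\beta)$ and $t=(\alpha',A',\beta')$ are both defined at $\xi\in\T$, say with $\beta'=\beta\gamma$. If their germs at $\xi$ agree, then $\alpha\beta^{-1}=\alpha'\beta'^{-1}$. Conversely, this equality gives $\alpha'=\alpha\gamma$, and then $se=te$ for $e=(\beta',r(A,\gamma)\cap A',\beta')\in\xi$. An arrow of $\Gamma_\emptyset$ is likewise determined by its source and the value of $c$. So sending $[s,\xi]$ to the arrow of $Z_s$ with source $\xi$ is a bijection onto the reduction. It preserves products and is a homeomorphism on each basic bisection.
\end{proof}

\begin{definition}
For $A,B\in\B$, write $A\preceq B$ if no set $r(A,\alpha)\setminus r(B,\alpha)$, $\alpha\in\A^*$, contains a non-empty member of $\B$. A triple $(A,B,F)$ is \emph{null} if $A\setminus B$ contains no sink set and $r(A,a)\preceq r(B,a)$ for all $a\notin F$. The pair $(A,B)$ is \emph{thin} if $(A,B,F)$ is null for some $F$. We write $\R_{null}$ for the set of null triples.
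\end{definition}

Note that $A\subseteq B$ implies $A\preceq B$. Also, if $A\preceq B$, then $r(A,\alpha)\preceq r(B,\alpha)$ for all $\alpha$, and $(A,B,\emptyset)$ is null. The triples in $\R_{reg}$ and $\R_{CP}$ are null.

\begin{lemma}\label{lem:null}
A triple $\rho=(A,B,F)$ is null if and only if $Z(\rho)\cap\T=\emptyset$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:TinOmega}, we must decide when $Z(\rho)$ contains a cylinder $Z(\alpha,C)$. If $\alpha\neq\omega$, this happens if and only if $\alpha_1\notin F$ and $C\subseteq r(A,\alpha)\setminus r(B,\alpha)$. Sufficiency is clear, and necessity follows by testing on the points $\alpha x_v$, $v\in C$. If $\alpha=\omega$ and $r(C,a)\neq\emptyset$ for some $a$, then $Z(\omega,C)$ contains the cylinder $Z(a,r(C,a))$, so this case gives nothing new. If $C$ is a sink set, then all points of $Z(\omega,C)$ have empty word, and $Z(\omega,C)\subseteq Z(\rho)$ if and only if $C\subseteq A\setminus B$.
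\end{proof}

\begin{theorem}\label{thm:tight}
For every weakly left-resolving labelled space, $\T=\X_{\R_{null}}$ and $C^*(\Gt)\cong C^*_{\R_{null}}$. The tight filters are the filter paths $\xi$ such that
\begin{enumerate}[(a)]
\item if $A\in\xi_n$ and $A\preceq B$, then $B\in\xi_n$;
\item if $\xi$ is finite with last filter $x$, $A\in x$ and $(A,B)$ is thin, then $B\in x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\T$ is invariant, Lemma \ref{lem:null} gives $\T\subseteq\X_{\R_{null}}$. If (a) or (b) fails, then some $\sigma^n(\xi)$ lies in $Z(\rho)$ for a null triple $\rho$. So the points of $\X_{\R_{null}}$ satisfy (a) and (b).

Now let $\xi\in\Omega\setminus\T$. It has a neighbourhood $\alpha Z(A,B,F)$, with $A\in\B_\alpha$, that misses $\T$. By invariance and Lemma \ref{lem:null}, $(A,B,F)$ is null. If $\alpha$ is the whole word of $\xi$, then (b) fails. Otherwise the next letter $a$ is not in $F$, so $r(A,a)\preceq r(B,a)$. The first of these sets is in $\xi_{|\alpha|+1}$ and the second is not, so (a) fails.

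This proves both descriptions of $\T$. The isomorphism follows from Lemma \ref{lem:TinOmega} and Theorem \ref{thm:model}.
\end{proof}

We thus have canonical surjections from $C^*\ls$ and from $\mathcal{O}\ls$ onto $C^*(\Gt)$, given by $s_\alpha p_As_\beta^*\mapsto[(\alpha,A,\beta)]$. Their injectivity is governed by the following conditions, in which $A,B$ range over $\B$.
\begin{enumerate}
\item[(T1)] If $A\preceq B$, then $r(A,\alpha)\subseteq r(B,\alpha)$ for all but finitely many $\alpha\in\A^*$.
\item[(T2)] If $(A,B)$ is thin, then $A\setminus B$ is contained in a regular set.
\item[(D)] If $A\preceq B$, then $A\subseteq B$.
\end{enumerate}
A normal space satisfies all three. For (D), and hence (T1), take $\alpha=\omega$ in the definition of $\preceq$. For (T2), use (D) and $r(A\setminus B,a)=r(A,a)\setminus r(B,a)$ to see that $A\setminus B$ is itself regular. The next theorem therefore contains the main theorem of \cite{BCM3}.

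\begin{theorem}\label{thm:criterion}
For a weakly left-resolving labelled space, the following are equivalent.
\begin{enumerate}[(1)]
\item The canonical map $C^*\ls\to C^*(\Gt)$ is an isomorphism.
\item Conditions \textup{(T1)} and \textup{(T2)} hold.
\item Every non-zero gauge-invariant ideal of $C^*\ls$ contains some $p_A$ with $A\neq\emptyset$.
\end{enumerate}
If $\B$ and $\A$ are finite, they are also equivalent to the existence of any isomorphism $C^*\ls\cong C^*(\Gt)$.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:model} and \ref{thm:tight}, we have $\T\subseteq\X$, and (1) says that $\X=\T$.

(2)$\Rightarrow$(1). Let $\xi\in\X$ have word $\mu$. We verify the conditions of Theorem \ref{thm:tight}. In the situation of (b), condition (T2) gives $A\subseteq B\cup R$ with $R$ regular. Since $R\notin x$ and $x$ is prime, $B\in x$. For (a), let $A\in\xi_n$ and $A\preceq B$. It suffices to find $m\geq n$ with $r(B,\mu_{n+1,m})\in\xi_m$. If $\mu$ is infinite, (T1) provides $m$ with $r(A,\mu_{n+1,m})\subseteq r(B,\mu_{n+1,m})$, and the smaller set is in $\xi_m$. If $\mu$ is finite, take $m=|\mu|$ and apply (b) to these two sets.

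(1)$\Rightarrow$(2). Let $\rho=(A,B,F)$ be null. The compact set $Z(\rho)$ misses $\T=\X$. By Remark \ref{rem:X}, it is covered by finitely many open sets $\alpha_iZ(R_i,\emptyset,\Lab(R_i\E^1))$ with $R_i\in\B_{\alpha_i}$ regular. The $i$-th set consists of the filter paths with word $\alpha_i$ whose last filter contains $R_i$. If $v\in A\setminus B$, then $\omega x_v\in Z(\rho)$, so $v$ lies in the regular set $\bigcup_iR_i$. This proves (T2). If $A\preceq B$, we may take $F=\emptyset$. Then $v\in r(A,\alpha)\setminus r(B,\alpha)$ implies $\alpha x_v\in Z(\rho)$, so $\alpha$ is one of the $\alpha_i$. This proves (T1).

(1)$\Rightarrow$(3). By Corollary \ref{cor:ideals}, a non-zero gauge-invariant ideal contains $1_K$ for a non-empty compact open $K\subseteq\T$. By Lemma \ref{lem:TinOmega}, $1_K\geq s_\alpha p_Cs_\alpha^*$ for some $\emptyset\neq C\in\B_\alpha$. So the ideal contains $p_C$.

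(3)$\Rightarrow$(1). The kernel of the canonical map is gauge-invariant. It contains no $p_A$ with $A\neq\emptyset$, because every cylinder meets $\T$.

For the last assertion, note that an ideal of $C^*_\R$ generated by projections is gauge-invariant, because a projection is homotopic to each of its gauge translates. The converse holds by Corollary \ref{cor:ideals}. So the number of gauge-invariant ideals depends only on the isomorphism class of $C^*_\R$. If $\B$ and $\A$ are finite, there are finitely many triples, and this number is finite by the same corollary. It drops strictly on passing to the quotient by a non-zero gauge-invariant ideal. Hence the two algebras are not isomorphic when (1) fails.
\end{proof}

\begin{corollary}\label{cor:normalize}
For every labelled space, weakly left-resolving or not, and every $\R$, the groupoid $\Gamma_\R$ is isomorphic to the tight groupoid of a left-resolving normal labelled space.
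\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:realize} to the shift on $\X_\R$. The resulting space is normal, so its space $\X$ equals its tight spectrum by Theorem \ref{thm:criterion}. Now use Lemma \ref{lem:TinOmega}.
\end{proof}

\begin{theorem}\label{thm:CP}
For a weakly left-resolving labelled space, the canonical map $\mathcal{O}\ls\to C^*(\Gt)$ is an isomorphism if and only if \textup{(D)} holds.
\end{theorem}

\begin{proof}
If $A\preceq B$ and $A\not\subseteq B$, then $p_A-p_{A\cap B}=q(A,B,\emptyset)$ vanishes in $C^*(\Gt)$. It does not vanish in $\mathcal{O}\ls$, which contains $\mathfrak{A}$.

Conversely, assume (D). It suffices to show that each null triple $(A,B,F)$ is in $\R_{CP}$. By (D), $r(A,a)\subseteq r(B,a)$ for $a\notin F$. Suppose that $\emptyset\neq A'\setminus B'\subseteq A\setminus B$, where $r(A',a)\subseteq r(B',a)$ for all $a$. By (D) we have $A'\not\preceq B'$, and only the empty word can witness this. So $A'\setminus B'$ contains a non-empty $C\in\B$. For every letter $a$,
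\[r(C,a)=r(C,a)\cap r(B',a)=r(C\cap B',a)=\emptyset.\]
Thus $A\setminus B$ contains the sink set $C$, a contradiction.
\end{proof}

\begin{example}
Let $\E^0=\{u,v\}$ and $\B=\{\emptyset,\{u\},\E^0\}$. Each of the following graphs is left-resolving and gives a labelled space that is not normal.
\begin{enumerate}[(1)]
\item Take loops labelled $a$ and $b$ at $u$, and a loop labelled $a$ at $v$. Then $\B$ is the smallest admissible lattice. All its members are regular, so (T2) holds. But $\E^0\preceq\{u\}$, while $r(\E^0,a^n)\not\subseteq r(\{u\},a^n)$ for all $n$, so (T1) and (D) fail. The space $\X$ consists of the infinite paths of the graph, and $\T$ of those at $u$. Hence $C^*\ls\cong\mathcal{O}_2\oplus C(\mathbb{T})$, whereas $C^*(\Gt)\cong\mathcal{O}_2$.
\item Take infinitely many loops at $u$ and one edge from $v$ to $u$, all with different labels. Then (D) and (T1) hold. The pair $(\E^0,\{u\})$ is thin and no non-empty set is regular, so (T2) fails.
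\item If in (2) we keep only two of the loops, then all three conditions hold.
\item If we then delete the edge from $v$ to $u$, conditions (T1) and (T2) hold, but (D) fails.
\end{enumerate}
So (T1) and (T2) are independent, neither of the criteria in Theorems \ref{thm:criterion} and \ref{thm:CP} implies the other, and both are strictly weaker than normality.
\end{example}

\section{Labelled spaces over monoids}

Let $P$ be a submonoid of a group $G$. This is the generality in which covariance algebras are defined. We keep from a weakly left-resolving labelled space only its lattice and its relative range maps.

\begin{definition}
A \emph{lattice dynamical system over $P$} consists of a lattice $\B$ of subsets of a set $V$, maps $\theta_p:\B\to\B$ and families $\B_p\subseteq\B$, for $p\in P$, such that:
\begin{enumerate}[(a)]
\item $\theta_p$ preserves $\emptyset$, $\cup$ and $\cap$, $\theta_1=\mathrm{id}$, and $\theta_{pt}=\theta_t\circ\theta_p$;
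\item $\B_p$ contains $\theta_p(\B)$, and is closed under finite unions and under passing to smaller members of $\B$;
\item for $p\neq1$, $\B_{pt}$ consists of the members of $\B$ contained in $\theta_t(A)$ for some $A\in\B_p$.
\end{enumerate}
It is \emph{normal} if $\B$ is closed under differences. It satisfies (D) if, whenever $A\not\subseteq B$ in $\B$, some $\theta_p(A)\setminus\theta_p(B)$ contains a non-empty member of $\B$.
\end{definition}

A weakly left-resolving labelled space is such a system over $\A^*$, with $\theta_\alpha=r(\cdot,\alpha)$. It is also a system over any group-embeddable quotient of $\A^*$ through which its ranges and relative ranges factor. The generalized Boolean dynamical systems of \cite{CK,dCK} are, by Stone's theorem, the normal systems over free monoids.

Let $\hB$ be the ring of sets generated by $\B$. Its members are the finite disjoint unions of differences $A\setminus B$. Each $\theta_p$ extends uniquely to a homomorphism of $\hB$ \cite[Section II.4]{Gratzer}. Let $\hB_p$ consist of the members of $\hB$ contained in a member of $\B_p$. These data form a normal system, the \emph{normalization} of the given one.

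\subsection{The covariance algebra}

Let $\mathfrak{A}\subseteq\ell^\infty(V)$ be the closed span of the $1_A$, $A\in\B$, and let $\varphi_p$ be its endomorphism with $\varphi_p(1_A)=1_{\theta_p(A)}$. The ideal $M_p=\overline{\spn}\{1_A\mid A\in\B_p\}$ is a correspondence over $\mathfrak{A}$, with $\langle x,y\rangle=\bar xy$ and left action through $\varphi_p$. The products $x\cdot y=\varphi_t(x)y$, for $x\in M_p$ and $y\in M_t$, make $M=(M_p)$ a product system. The normalization gives the same product system.

We recall the definitions of \cite[Sections 2 and 3]{Sehnem}. Left actions are assumed non-degenerate there, but the definitions make sense in general and we do not need that assumption. The Toeplitz algebra $\mathcal{T}$ is universal for linear maps $\psi_p$ on $M_p$, with $\psi_1$ a $*$-homomorphism, such that
\[\psi_p(x)\psi_t(y)=\psi_{pt}(x\cdot y),\qquad\psi_p(x)^*\psi_p(y)=\psi_1(\langle x,y\rangle).\]
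Give $\psi_p(x)$ degree $p$ and its adjoint degree $p^{-1}$, and let $\mathcal{T}_1$ be the closed span of the monomials of degree $1$. The algebra $\mathcal{T}$ acts on the Fock module $\bigoplus_{t\in P}M_t$ by left multiplication. For $t\in P$ and a finite set $F\subseteq G$, put
\[I_{t,F}=\bigcap\{\ker\varphi_u\mid u\in P,\text{ and some }g\in F\text{ has }t\notin gP\text{ and }tu\in gP\},\]
an empty intersection being $\mathfrak{A}$. For $b\in\mathcal{T}_1$, let $\|b\|_F$ be the norm of $b$ on the submodule $\bigoplus_tM_tI_{t,F}$. It decreases as $F$ grows. The \emph{covariance algebra} $\mathfrak{A}\times_MP$ is the quotient of $\mathcal{T}$ by the ideal generated by
\[J=\{b\in\mathcal{T}_1\mid\lim\nolimits_F\|b\|_F=0\}.\]

\subsection{The inverse semigroup}

Let $G$ act on $G\times V$ by left translation in the first coordinate, and put
\[W_A=\{(t,v)\mid t\in P,\ v\in\theta_t(A)\}.\]
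For $A\in\B_p$, let $\tau_{p,A}:W_A\to pW_A$ be translation by $p$. Then
\begin{equation}\label{eq:tau}
\tau_{p,A}\tau_{t,B}=\tau_{pt,\,\theta_t(A)\cap B},\qquad\tau_{p,A}^{-1}\tau_{p,B}=\tau_{1,A\cap B}.
\end{equation}
Let $S$ be the inverse semigroup of partial bijections generated by the $\tau_{p,A}$. Let $\widehat S\supseteq S$ be the one obtained from the normalization. For a labelled space over $\A^*$, the map $(\alpha,A,\beta)\mapsto\tau_{\alpha,A}\tau_{\beta,A}^{-1}$ is an isomorphism from the inverse semigroup of Subsection \ref{sub:tight} onto $S$. Indeed, the multiplication rules agree, and $\beta$, $A$ and $\alpha$ can be read off from the domain and the range.

Each non-zero $s\in S$ is the restriction of translation by a unique $g\in G$, its degree. Its domain is a finite intersection $\bigcap_ig_iW_{A_i}$, and is contained in some $pW_A$ with $A\in\B_p$. Two elements defined at a tight filter have the same germ there exactly when they have the same degree. So $\Gt(S)$ is Hausdorff, and the degree is a continuous cocycle on it whose kernel is the unit space.

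We identify idempotents with their domains. In this section a \emph{$\B$-cylinder} is an idempotent $pW_C$ with $\emptyset\neq C\in\B_p$. For a function $f$ on $G\times V$ with finitely many values, let $|f|_\B$ be the largest $|\lambda|$ such that $f$ is identically $\lambda$ on some $\B$-cylinder, or $0$ if there is no such $\lambda$.

\begin{lemma}\label{lem:norm}
For $U_1,\ldots,U_n\in E(S)$ and $\lambda_1,\ldots,\lambda_n\in\mathbb{C}$, we have $\big\|\sum\lambda_i[U_i]\big\|=\big|\sum\lambda_i1_{U_i}\big|_\B$.
\end{lemma}

\begin{proof}
First, every non-zero idempotent $U=\bigcap_ig_iW_{A_i}$ contains a $\B$-cylinder. Indeed, let $(t,v)\in U$. The slice of $U$ over $t$ is $C=\bigcap_i\theta_{g_i^{-1}t}(A_i)$. It is a non-empty member of $\B_t$, and $tW_C\subseteq U$.

Put $f=\sum\lambda_i1_{U_i}$, and regard $h=\sum\lambda_i[U_i]$ as a function on the tight spectrum. An ultrafilter $\xi$ has a member $U$ that is contained in each $U_i\in\xi$ and disjoint from each $U_i\notin\xi$. Then $f$ is identically $h(\xi)$ on $U$, and so on a $\B$-cylinder. Conversely, suppose that $f$ is identically $\lambda$ on a $\B$-cylinder. Choose an ultrafilter $\xi$ containing this cylinder, and choose $U$ as above inside the cylinder. Then $h(\xi)=\lambda$. The result follows because ultrafilters are dense.
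\end{proof}

\begin{lemma}\label{lem:rep}
There is a $*$-homomorphism $\pi:\mathcal{T}\to C^*(\Gt(S))$ with $\pi(\psi_p(1_A))=[\tau_{p,A}]$ for all $A\in\B_p$.
\end{lemma}

\begin{proof}
Let $x=\sum\lambda_i1_{A_i}$ with $A_i\in\B_p$. By \eqref{eq:tau} and Lemma \ref{lem:norm},
\[\Big\|\sum\lambda_i[\tau_{p,A_i}]\Big\|^2=\Big|\sum\bar\lambda_i\lambda_j1_{W_{A_i\cap A_j}}\Big|_\B\leq\sup_{t\in P}\|\varphi_t(x)\|^2\leq\|x\|^2.\]
So $1_A\mapsto[\tau_{p,A}]$ extends to a linear contraction on $M_p$. These maps form a representation of $M$ by \eqref{eq:tau}.
\end{proof}

Applying the lemma to the normalization, we also get $\widehat\pi:\mathcal{T}\to C^*(\Gt(\widehat S))$.

Let $\mathcal{T}_1^0$ be the linear span of the monomials of degree $1$ in the elements $\psi_p(1_A)$, $A\in\B_p$, and their adjoints. It is dense in $\mathcal{T}_1$, and it is unchanged if we allow $A\in\hB_p$. Regard vectors of the Fock module as functions on $P\times V$. Then $\psi_p(1_A)$ and its adjoint act by transporting functions along $\tau_{p,A}$ and $\tau_{p,A}^{-1}$. Hence each $b\in\mathcal{T}_1^0$ acts as multiplication by a function $f_b=\sum\lambda_i1_{U_i}$, where $U_i\in E(S)$ is the idempotent given by the $i$-th monomial of $b$. By Lemma \ref{lem:norm},
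\begin{equation}\label{eq:norms}
\|\pi(b)\|=|f_b|_\B\leq|f_b|_{\hB}=\|\widehat\pi(b)\|.
\end{equation}

The next lemma links strong covariance to tightness. The maximality argument in its second half adapts Sehnem's proof that the coefficient algebra embeds in the covariance algebra.

\begin{lemma}\label{lem:covariance}
For $b\in\mathcal{T}_1^0$, we have $\|b\|_F=|f_b|_{\hB}$ for all sufficiently large $F$.
\end{lemma}

\begin{proof}
Say that $D\in\hB_t$ is \emph{$(t,F)$-adapted} if $1_D\in I_{t,F}$. This means that $\theta_u(D)=\emptyset$ whenever $g\in F$, $t\notin gP$ and $tu\in gP$. The ideal $M_tI_{t,F}$ is the closed span of these functions $1_D$. Therefore
\[\|b\|_F=\sup\{|f_b(t,v)|\mid t\in P,\ v\text{ lies in a $(t,F)$-adapted set}\}.\]

There are finitely many sets $g_jW_{A_j}$ such that $f_b$ is a linear combination of characteristic functions of their intersections. Let $F$ contain all the $g_j$, and let $v\in D$ with $D$ a $(t,F)$-adapted set. Shrinking $D$ around $v$, we may assume that $D$ is contained in or disjoint from $\theta_{g_j^{-1}t}(A_j)$ for each $j$ with $t\in g_jP$. For such $j$, applying the homomorphisms $\theta_u$ shows that $tW_D$ is contained in or disjoint from $g_jW_{A_j}$. If $t\notin g_jP$, then $tW_D$ is disjoint from $g_jW_{A_j}$, because $D$ is adapted. So $f_b$ is constant on the $\hB$-cylinder $tW_D$, which contains $(t,v)$. This gives $\|b\|_F\leq|f_b|_{\hB}$.

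Conversely, let $f_b$ be identically $\lambda$ on a $\hB$-cylinder $tW_D$, and let $F$ be any finite set. Among the $u\in P$ with $\theta_u(D)\neq\emptyset$, choose one for which $\{g\in F\mid tu\in gP\}$ has the most elements. We claim that $\theta_u(D)$ is $(tu,F)$-adapted. Otherwise there are $g\in F$ and $w\in P$ with $tu\notin gP$, $tuw\in gP$ and $\theta_{uw}(D)\neq\emptyset$, and then $uw$ contradicts the choice of $u$. Since $f_b(tu,v)=\lambda$ for $v\in\theta_u(D)$, we get $\|b\|_F\geq|\lambda|$.
\end{proof}

We can now prove the analogue of Theorem \ref{thm:CP} over $P$.

\begin{theorem}\label{thm:monoid}
Let $P$ be a submonoid of a group, and consider any lattice dynamical system over $P$.
\begin{enumerate}[(1)]
\item The map $\widehat\pi$ induces an isomorphism $\mathfrak{A}\times_MP\cong C^*(\Gt(\widehat S))$.
\item The map $\pi$ induces a surjection $\mathfrak{A}\times_MP\to C^*(\Gt(S))$, which is an isomorphism if and only if \textup{(D)} holds.
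\end{enumerate}
In particular, $\mathfrak{A}\times_MP\cong C^*(\Gt(S))$ for every normal system.
\end{theorem}

\begin{proof}
By \eqref{eq:norms} and Lemma \ref{lem:covariance},
\[\|\pi(b)\|\leq\|\widehat\pi(b)\|=\lim\nolimits_F\|b\|_F\]
for $b\in\mathcal{T}_1^0$. All three expressions are seminorms dominated by the norm, so this holds throughout $\mathcal{T}_1$. Hence $\pi$ and $\widehat\pi$ vanish on $J$, and descend to $\mathfrak{A}\times_MP$.

Apply Lemma \ref{lem:recognition} to the induced maps. For $T_g$ take zero together with the images of the monomials of degree $g$ in the $\psi_p(1_A)$ and their adjoints, with $A\in\B_p$ for $\pi$ and $A\in\hB_p$ for $\widehat\pi$. These are mapped onto the functions $[s]$ with $s$ in $S$ or $\widehat S$, respectively, so the hypotheses hold and both maps are surjective. An element of $\mathcal{T}_1^0$ killed by $\widehat\pi$ lies in $J$. So the map induced by $\widehat\pi$ is injective on $\spn T_1$, which proves (1).

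Assume (D), and let $pW_D$ be a $\hB$-cylinder. The set $D$ contains a non-empty difference $A\setminus B$. So there are $t\in P$ and $\emptyset\neq C\in\B$ with $C\subseteq\theta_t(D)$. Then $ptW_C$ is a $\B$-cylinder inside $pW_D$. Thus equality holds in \eqref{eq:norms}, and the argument for (1) applies to $\pi$.

Finally, suppose that (D) fails for $A$ and $B$. Put $b=\psi_1(1_{A\setminus B})$, so that $f_b=1_{W_{A\setminus B}}$. The set $W_{A\setminus B}$ is a $\hB$-cylinder. It contains no $\B$-cylinder $pW_C$, since that would force $C\subseteq\theta_p(A)\setminus\theta_p(B)$. By \eqref{eq:norms}, $\pi(b)=0$ and $\widehat\pi(b)\neq0$. So the map induced by $\pi$ is not injective.
\end{proof}

For a normal system over a free monoid, $\Gt(S)$ is the groupoid of \cite{BCM3,dCK}, so the covariance algebra is the algebra studied there. For $\B=\{\emptyset,V\}$ with $V\neq\emptyset$ and all $\theta_p=\mathrm{id}$, Theorem \ref{thm:monoid} is the description of $\mathbb{C}\times_MP$ as the full boundary quotient in \cite{LS}.

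\end{document}
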